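\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[a4paper,margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\cD}{\mathcal D}
\newcommand{\cS}{\mathcal S}
\newcommand{\cM}{\mathcal M}
\newcommand{\cR}{\mathcal R}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\BMO}{BMO}

\title{Optimal tails, linear bounds and the $C_p$ condition\\ in the full range $0<p<\infty$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Lerner and Ombrosi recently proved Muckenhoupt's conjecture that the $C_p$ condition implies the Coifman--Fefferman inequality in $L^p(w)$ when $1<p<\infty$. We show that this statement is false for every $0<p\le1$. For all $0<p<\infty$ we determine exactly which tails may be used in Muckenhoupt's condition; the answer is different for $p<1$, $p=1$ and $p>1$. Our bound is linear in the constant of the weight, which proves a conjecture of Canto. We also reach the endpoint class for rough singular integrals, commutators and multilinear operators.
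\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction and main results}

Let $0<q<\infty$ and let $M$ be the Hardy--Littlewood maximal operator. A weight $w$ on $\R^n$ is in the class $C_q$ if there are $c,\delta>0$ such that
\begin{equation}\label{Cq}
w(E)\le c\Big(\frac{|E|}{|Q|}\Big)^{\delta}\int_{\R^n}(M\chi_Q)^q\,w
\end{equation}
for every cube $Q$ and every measurable $E\subseteq Q$. These classes shrink as $q$ grows, and they all contain $A_\infty$. They arise in the study of the inequality
\begin{equation}\label{CF}
\|Tf\|_{L^p(w)}\le C\|Mf\|_{L^p(w)},
\end{equation}
which Coifman and Fefferman \cite{CF} proved for singular integrals and $w\in A_\infty$.

For $1<p<\infty$, Muckenhoupt \cite{M} showed that $C_p$ is necessary for \eqref{CF} when $T$ is the Hilbert transform, and conjectured that it is sufficient. Sawyer \cite{S} extended the necessity to the Riesz transforms and proved that $C_{p+\varepsilon}$ is sufficient. Cejas, Li, P\'erez and Rivera-R\'{\i}os \cite{CLPR} reached all exponents. They proved \eqref{CF} for $0<p<\infty$ and $w\in C_{\max\{1,p\}+\varepsilon}$, for every operator such that
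\begin{equation}\tag{$D$}
M^{\#}_\delta(Tf):=M^{\#}(|Tf|^\delta)^{1/\delta}\le c\,Mf\qquad\text{for some }0<\delta<1,
\end{equation}
where $M^\#$ is the sharp maximal operator. Quantitative versions were found by Canto \cite{Ca}, and rough singular integrals were treated by Canto, Li, Roncal and Tapiola \cite{CLRT}, always under the assumption $w\in C_q$ with $q>\max\{1,p\}$. Very recently Lerner and Ombrosi \cite{LO} proved Muckenhoupt's conjecture: for $1<p<\infty$, the $C_p$ condition implies \eqref{CF} for Calder\'on--Zygmund operators.

In this paper we find the optimal form of the theorem of \cite{CLPR} for every $p>0$. Powers of $M\chi_Q$ are too coarse a scale for this, so we allow general tails, as Lerner did in \cite{L10}.

\begin{defn}
A \emph{profile} is a function $\psi:(0,1]\to(0,1]$ such that $\psi(1)=1$, the quotient $\gamma(t)=\psi(t)/t$ is nondecreasing, and $\sup_{t\le1/2}\psi(2t)/\psi(t)<\infty$. Put
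\[
a_w(Q)=\int_{\R^n}\psi(M\chi_Q)\,w .
\]
We write $w\in C_\psi$ if \eqref{Cq} holds with $a_w(Q)$ in place of the integral. In that case $\{w\}_\psi$ is the least $K\ge1$ such that
\begin{equation}\label{K}
w(E)\le2\Big(\frac{|E|}{|Q|}\Big)^{1/K}a_w(Q)\qquad\text{for all }E\subseteq Q .
\end{equation}
\end{defn}

For $\psi(t)=t^q$ with $q>1$, Canto \cite[Section 2]{Ca} proved that
\begin{equation}\label{canto}
\{w\}_\psi\le c_{n,q}(1+[w]_{C_q}),\qquad\text{where}\quad [w]_{C_q}=\sup_Q\frac{\int_QM(w\chi_Q)}{\int_{\R^n}(M\chi_Q)^qw}.
\end{equation}
Throughout the paper $\psi$ is a profile, and $f$ is bounded and compactly supported.

\subsection{Estimates for Calder\'on--Zygmund operators}

We say that $\psi$ satisfies $(J_p)$ if
\[
\begin{cases}
\displaystyle\int_0^1\psi(t)\,\frac{dt}{t^2}<\infty&\text{when }0<p<1,\\[3mm]
\displaystyle\int_0^1\psi(t)\log\frac et\,\frac{dt}{t^2}<\infty&\text{when }p=1,\\[3mm]
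\displaystyle\sup_{0<t\le1}\psi(t)/t^p<\infty&\text{when }1<p<\infty.
\end{cases}
\]
Our main result says that this is the exact threshold.

\begin{thm}\label{T1}
Let $0<p<\infty$.
\begin{enumerate}
\item[(a)] Suppose that $(J_p)$ holds. Let $T$ be a Calder\'on--Zygmund operator with a Dini kernel, or its maximal truncation. Then, for every $w\in C_\psi$,
\[
\|Tf\|_{L^p(w)}\le c_{n,p,\psi,T}\,\{w\}_\psi\,\|Mf\|_{L^p(w)} .
\]
The linear dependence on $\{w\}_\psi$ is optimal.
\item[(b)] Suppose that $(J_p)$ fails. Then there is $w\in C_\psi$ for which the first Riesz transform does not satisfy \eqref{CF} with any constant.
\item[(c)] Suppose that $p\le1$ and that $(J_p)$ holds. Then there is a weight $w\notin C_\psi$, with $\|M\chi_Q\|_{L^p(w)}<\infty$ for all cubes, for which all the operators in (a) satisfy \eqref{CF}.
\end{enumerate}
\end{thm}

Taking powers as profiles, and using \eqref{canto} and the inclusion $C_1\subseteq C_q$ for $q<1$, we obtain the following.

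\begin{cor}\label{C1}
Let $0<p,q<\infty$. The $C_q$ condition implies \eqref{CF} for all Calder\'on--Zygmund operators if and only if $q\ge p$ and $q>1$. In that case
\[
\|T^*f\|_{L^p(w)}\le c_{n,p,q,T}\,(1+[w]_{C_q})\,\|Mf\|_{L^p(w)},
\]
where $T^*$ is the maximal truncation.
\end{cor}

For $q=p>1$, and without the dependence on $w$, this is the theorem of \cite{LO}. For $q>p>1$, Canto \cite{Ca} obtained the bound with an extra factor $\log(e+[w]_{C_q})$ and conjectured that it could be removed. Corollary \ref{C1} proves his conjecture, even at $q=p$.

\begin{rem}
For $p\le1$, part (a) applies to $\psi(t)=t\log^{-3}(e/t)$, whose class contains every $C_{1+\varepsilon}$. Parts (b) and (c) show that in this range \emph{no} class $C_\psi$ is both necessary and sufficient. We do not obtain a description of the individual weights satisfying \eqref{CF} for $p\le1$; it would have to be a condition of another kind.
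\end{rem}

\subsection{Estimates for operators satisfying condition $(D)$}

For the larger class considered in \cite{CLPR} the threshold is
\begin{equation}\tag{$I_p$}
\int_0^1\psi(t)\Big(1+\int_t^1\frac{ds}{s^p}\Big)\frac{dt}{t^2}<\infty .
\end{equation}
For $p\le1$ this is equivalent to $(J_p)$. For $p>1$ it is the stronger condition $\int_0^1\psi(t)t^{-p-1}dt<\infty$, which appears in Lerner's work \cite{L10} on the Fefferman--Stein inequality. Since $(D)$ does not see constants, some decay has to be assumed. We say that $g$ is \emph{small at infinity} if $|\{x\in[-\rho,\rho]^n:|g(x)|>t\}|=o(\rho^n)$ as $\rho\to\infty$, for each $t>0$.

\begin{thm}\label{T2}
Let $0<p<\infty$.
\begin{enumerate}
\item[(a)] Suppose that $(I_p)$ holds and that $w\in C_\psi$. If $T$ satisfies $(D)$ and $Tf$ is small at infinity, then
$\|Tf\|_{L^p(w)}\lesssim\{w\}_\psi^{1/\delta}\|Mf\|_{L^p(w)}$.
\item[(b)] Suppose that $(I_p)$ fails. Then \eqref{CF} fails for some $w\in C_\psi$ and some $L^2$-bounded linear operator satisfying $(D)$.
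\end{enumerate}
\end{thm}

In particular, Muckenhoupt's conjecture does not extend to the class $(D)$, for any $p$.

\subsection{Estimates for rough singular integrals}

Let $\Omega\in L^\infty(\mathbb S^{n-1})$ have mean zero, and let $T_\Omega f=\mathrm{p.v.}\,f*\big(\Omega(x/|x|)|x|^{-n}\big)$.

\begin{thm}\label{T3}
Let $0<p<\infty$ and suppose that $(J_p)$ holds. Then, for every $w\in C_\psi$,
\[
\|T_\Omega f\|_{L^p(w)}\le c_{n,p,\psi}\|\Omega\|_{L^\infty}\{w\}_\psi^2\,\|Mf\|_{L^p(w)} .
\]
\end{thm}

Together with Sawyer's necessity theorem, this shows that for $p>1$ the $C_p$ condition characterizes \eqref{CF} for rough singular integrals. The previous result \cite{CLRT} needs $q>\max\{1,p\}$, and for $p>1$ its constant is $(1+[w]_{C_q})^3\log(e+[w]_{C_q})$. Its proof goes through the sums $\sum_Q\av{|f|}_Q^pa_w(Q)$, which may diverge for $C_p$ weights by the appendix of \cite{LO}. We therefore need a finer sparse domination (Lemma \ref{Lrough}).

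\begin{rem}
The power $2$ is the one known for $A_\infty$ weights \cite{LPRR}. We do not know whether it can be lowered.
\end{rem}

\subsection{Estimates for commutators, vector-valued and multilinear operators}

For $\bm f=\{f_j\}$ and $1<q<\infty$, let $|\bm f|_q$, $\overline T_q\bm f$ and $\overline M_q\bm f$ be the $\ell^q$ norms of $\{f_j\}$, $\{Tf_j\}$ and $\{Mf_j\}$. For $\vec f=(f_1,\dots,f_m)$, let $M(\vec f\,)(x)=\sup_{Q\ni x}\prod_i\av{|f_i|}_Q$, where $\av{\cdot}_Q$ is the average over $Q$. The functions $|\bm f|_q$ and $f_i$ are bounded and compactly supported.

\begin{thm}\label{T4}
Let $0<p<\infty$, $w\in C_\psi$ and $K=\{w\}_\psi$. If $(J_p)$ holds and $T$ is a Calder\'on--Zygmund operator with a Dini kernel, then
\begin{align}
\|[b,T]f\|_{L^p(w)}&\lesssim K^2\|b\|_{\BMO}\|M(Mf)\|_{L^p(w)},\label{comm}\\
\|\overline T_q\bm f\|_{L^p(w)}&\lesssim K\|M(|\bm f|_q)\|_{L^p(w)},\label{vT}\\
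\|\overline M_q\bm f\|_{L^p(w)}&\lesssim K^{1/q}\|M(|\bm f|_q)\|_{L^p(w)},\label{vM}\\
\|Mg\|_{L^p(w)}&\lesssim K\|M^{\#}g\|_{L^p(w)},\qquad g\in L^s(\R^n),\ 1\le s<\infty.\label{FS}
\end{align}
If $(J_{mp})$ holds and $T$ is an $m$-linear Calder\'on--Zygmund operator, then
\begin{equation}\label{multi}
\|T(\vec f\,)\|_{L^p(w)}\lesssim K\|M(\vec f\,)\|_{L^p(w)}.
\end{equation}
\end{thm}

Thus $C_p$ suffices for commutators when $p>1$, and $C_{mp}$ suffices in the multilinear case when $mp>1$. The corresponding hypotheses in \cite{CLPR} are $C_{p+\varepsilon}$ and $C_{m\max\{1,p\}+\varepsilon}$. For $p>1$, the Fefferman--Stein inequality \eqref{FS} goes back to Yabuta \cite{Y} for $C_{p+\varepsilon}$ weights and to \cite{LO} for $C_p$ weights. Its extension to $p\le1$ was asked for in \cite[Section 1.5]{CLPR}.

\subsection{A sparse estimate}

The positive results rest on a single estimate, which we state for general functions of cubes.

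\begin{defn}
A \emph{size function} assigns a number $\alpha_Q\in[0,\infty)$ to each cube in such a way that, for some $A\ge1$,
\begin{equation}\label{W}
t\sum_i|Q_i|\le A\,\alpha_R|R|
\end{equation}
whenever $Q_i\subseteq R$ are disjoint cubes with $\alpha_{Q_i}\ge t$. It is \emph{superadditive} if $\sum_i\alpha_{Q_i}|Q_i|\le\alpha_R|R|$ for all disjoint $Q_i\subseteq R$; this implies \eqref{W} with $A=1$. We put $\cM\alpha(x)=\sup_{Q\ni x}\alpha_Q$.
\end{defn}

\begin{thm}\label{T5}
Let $0<p,r<\infty$, $w\in C_\psi$, and let $\alpha$ be a size function. Suppose that $(I_p)$ holds, or that $(J_p)$ holds and $\alpha$ is superadditive. Then, for every $\eta$-sparse family $\cS$,
\[
\Big\|\Big(\sum_{Q\in\cS}\alpha_Q^r\chi_Q\Big)^{1/r}\Big\|_{L^p(w)}\le c_{n,p,r,\psi,\eta,A}\,\{w\}_\psi^{1/r}\,\|\cM\alpha\|_{L^p(w)} .
\]
\end{thm}

The idea of absorbing the tails goes back to Sawyer \cite{S}. As in \cite{LO}, we set aside the cubes at which the averages grow quickly. In place of the entropy estimates of \cite{LO} we use a packing property of the remaining cubes, and a bound for the tails that holds for every weight.

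Section \ref{S2} fixes the notation and collects the known results that we use. Theorem \ref{T5} is proved in Section \ref{S3} and applied in Section \ref{S4}. Section \ref{S5} treats rough operators, and Section \ref{S6} contains the counterexamples.

\section{Preliminaries}\label{S2}

\subsection{Notation and basic facts}

Cubes have sides parallel to the axes, $\ell(Q)$ is the side length, and $\av{g}_{s,Q}=\av{|g|^s}_Q^{1/s}$. Implicit constants may depend on $n,p,\psi$, the operator and fixed parameters such as $r,\eta,A$. They do not depend on the weight or on the functions unless we say so.

Since $M\chi_Q\simeq2^{-kn}$ on $2^kQ\setminus2^{k-1}Q$, the properties of a profile give
\begin{equation}\label{tail}
a_w(Q)\simeq\sum_{k\ge0}\psi(2^{-kn})w(2^kQ)=|Q|\sum_{k\ge0}\gamma(2^{-kn})\av{w}_{2^kQ}.
\end{equation}
In particular $a_w(\Lambda Q)\lesssim_\Lambda a_w(Q)$ for $\Lambda\ge1$. If $w(E)\le c(|E|/|Q|)^\delta a_w(Q)$ with $c\ge2$ and $\delta\le1$, then a geometric mean with the trivial bound $w(E)\le a_w(Q)$ shows that $\{w\}_\psi\le\delta^{-1}\log_2c$.

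With $K=\{w\}_\psi$ we also have, for $g\ge0$,
\begin{equation}\label{RH}
\int_Qg\,w\le3\av{g}_{2K,Q}\,a_w(Q).
\end{equation}
Indeed, if $\av{g}_{2K,Q}=1$, then $w(\{x\in Q:g>t\})\le\min\{1,2t^{-2}\}a_w(Q)$ by Chebyshev's inequality and \eqref{K}.

\subsection{Dyadic lattices and the Lerner--Nazarov formula}

We follow \cite{LN}. A dyadic lattice $\cD$ contains the children of its cubes, any two of its cubes have a common ancestor in it, and every compact set lies in one of its cubes. We write $\widehat Q$ for the parent of $Q$. A family $\cS\subseteq\cD$ is $\eta$-sparse if there are disjoint sets $E_Q\subseteq Q$ with $|E_Q|\ge\eta|Q|$. By the three lattice theorem, $\{3Q:Q\in\cS\}$ is then the union of $3^n$ families, each of which is $3^{-n}\eta$-sparse in some lattice.

For a finite $\eta$-sparse family and $Q\in\cS$, let $h_Q=\sum_{P\in\cS,\,P\subseteq Q}\chi_P$. It is well known (see \cite{OCPR}) that $\av{e^{c_0h_Q}}_Q\le C$, where $c_0\in(0,1]$ and $C$ depend only on $\eta$. Moreover, as $Q$ runs over the cubes containing $x$, the numbers $h_Q(x)$ are distinct positive integers. Hence, for $s,\kappa\ge1$,
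\begin{equation}\label{h}
\av{e^{c_0h_Q/s}}_{s,Q}\le C,\qquad\sum_{Q\in\cS}e^{-h_Q/\kappa}\chi_Q\le\kappa .
\end{equation}

Let $\osc(g;Q)$ be the infimum of $\sup_Eg-\inf_Eg$ over the sets $E\subseteq Q$ with $|E|\ge(1-2^{-n-2})|Q|$. The Lerner--Nazarov formula \cite{LN} says that if a real function $g$ is small at infinity, then each lattice contains a $\frac16$-sparse family such that
\begin{equation}\label{LN}
|g|\le\sum_{Q\in\cS}\osc(g;Q)\chi_Q\quad\text{a.e.}
\end{equation}

\subsection{Known estimates for the operators}\label{known}

In each of the following cases the function on the left is bounded a.e.\ by a constant times a sum of $c_n$ expressions of the form on the right, over $\eta_n$-sparse families:
\[
\begin{array}{lll}
|Tf|,\ T^*f&\sum_Q\av{|f|}_Q\chi_Q&\text{\cite{La,HRT,L16}},\\[1mm]
\overline T_q\bm f&\sum_Q\av{|\bm f|_q}_Q\chi_Q&\text{\cite{CLPR}},\\[1mm]
\overline M_q\bm f&\big(\sum_Q\av{|\bm f|_q}_Q^q\chi_Q\big)^{1/q}&\text{\cite{CLPR}},\\[1mm]
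|T(\vec f\,)|&\sum_Q\prod_i\av{|f_i|}_Q\chi_Q&\text{\cite{CR,LN}},\\[1mm]
|[b,T]f|&\sum_Q\big(\av{|b-b_Q||f|}_Q+|b-b_Q|\av{|f|}_Q\big)\chi_Q&\text{\cite{LORR}}.
\end{array}
\]
Here $T$ is as in Theorem \ref{T4} and $b_Q=\av{b}_Q$.

For rough operators, let $N_sg(x)=\sup_{Q\ni x}\av{T_\Omega(g\chi_{\R^n\setminus3Q})}_{s,Q}$. By Seeger \cite{See} and Lerner \cite[Theorem 1.1 and Lemma 3.3]{L19}, for $s\ge1$,
\begin{equation}\label{weak}
\|T_\Omega\|_{L^1\to L^{1,\infty}}\le c_n\|\Omega\|_{L^\infty},\qquad\|N_s\|_{L^1\to L^{1,\infty}}\le c_n\,s\,\|\Omega\|_{L^\infty}.
\end{equation}

\section{Proof of the sparse estimate}\label{S3}

In this section the hypotheses of Theorem \ref{T5} are in force. We write $K=\{w\}_\psi$ and $\cM=\cM\alpha$, and we distinguish two cases.
\begin{description}
\item[Case I.] $(I_p)$ holds.
\item[Case II.] $(I_p)$ fails. Then $p>1$, $\alpha$ is superadditive and $\gamma(t)\lesssim t^{p-1}$.
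\end{description}
In both cases $\psi(t)\lesssim t^p$ and $\sum_k\gamma(2^{-kn})<\infty$.

We may assume that $\eta\le3^{-n}/2$, that $w$ and $\alpha$ are not identically zero, and that $\int\cM^pw<\infty$. By monotone convergence we may take $\cS$ finite, and we discard its cubes with $\alpha_Q=0$. Applying \eqref{W} to a single cube gives
\begin{equation}\label{mono}
\alpha_Q|Q|\le A\alpha_R|R|\qquad\text{for }Q\subseteq R.
\end{equation}
Hence $\cM$ dominates a positive multiple of $(1+|x|)^{-n}$. So $\int(1+|x|)^{-np}w<\infty$, and every $a_w(Q)$ is finite.

The central quantity is
\[
X=\sup_{\cS}\sum_{Q\in\cS}\alpha_Q^p\,w(Q),
\]
where the supremum is over all $\eta$-sparse families in all lattices.

\begin{defn}
Nonnegative numbers $(\lambda_Q)_{Q\in\cS}$, where $\cS\subseteq\cD$, are \emph{admissible} if $\lambda_Q\lesssim\alpha_Q$ and if, in Case II, they also satisfy
\begin{equation}\label{pack}
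\sum_{Q\in\cS,\ Q\subseteq R}(\lambda_Q|Q|)^p\lesssim(\alpha_R|R|)^p\qquad\text{for all }R\in\cD .
\end{equation}
\end{defn}

\subsection{Lemmata}

The first lemma replaces the tails by local terms. It does not use that $w\in C_\psi$.

\begin{lem}\label{Ltail}
If $\cS$ is $\eta$-sparse and $(\lambda_Q)$ is admissible, then $\sum_{Q\in\cS}\lambda_Q^p\,a_w(Q)\lesssim X$.
\end{lem}

\begin{proof}
If $R$ is the $k$-th ancestor of $Q$, then $2^kQ\subseteq3R$. By \eqref{tail}, it is therefore enough to bound
\begin{equation}\label{double}
\sum_{R\in\cD,\ R\subseteq F_0}\av{w}_{3R}\sum_{Q\in\cS,\ Q\subseteq R}\lambda_Q^p|Q|\,\gamma\Big(\frac{|Q|}{|R|}\Big)
\end{equation}
uniformly in $F_0\in\cD$.

Given $F\in\cD$, its stopping children are the maximal dyadic cubes $F'\subsetneq F$ such that
\[
\alpha_{F'}>\Lambda\alpha_F\qquad\text{or}\qquad\av{w}_{3F'}>\Lambda\av{w}_{3F}.
\]
By \eqref{W} and the weak type $(1,1)$ of $M$, we can fix $\Lambda=\Lambda(n,A)>1$ so that $\sum|F'|\le|F|/2$. Starting from $F_0$ and iterating, we obtain a $\frac12$-sparse family $\mathcal F$.

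Let $\mathcal C(F)$ consist of the dyadic cubes of $F$ that lie in no stopping child of $F$. These collections partition the dyadic cubes of $F_0$. Thus \eqref{double} is at most $\Lambda\sum_{F\in\mathcal F}\av{w}_{3F}\Sigma_F$, where
\[
\Sigma_F=\sum_{Q\in\cS}\lambda_Q^p|Q|\sum_{R\in\mathcal C(F),\ R\supseteq Q}\gamma\Big(\frac{|Q|}{|R|}\Big).
\]
We claim that $\Sigma_F\lesssim\alpha_F^p|F|$. Since $\alpha_F\lesssim\alpha_{3F}$ by \eqref{mono}, the claim bounds \eqref{double} by a constant times $\sum_{F}\alpha_{3F}^pw(3F)$. This is at most $3^nX$ by the three lattice theorem.

The cubes $Q\in\cS\cap\mathcal C(F)$ have $\lambda_Q\lesssim\alpha_F$, and their measures add up to at most $|F|/\eta$. Since $\sum_k\gamma(2^{-kn})<\infty$, they contribute at most a constant times $\alpha_F^p|F|$. Every other cube that contributes lies in a stopping child $F'$. The parent of $F'$ is in $\mathcal C(F)$, so $\alpha_{F'}\lesssim\alpha_F$ by \eqref{mono}. It remains to show that
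\begin{equation}\label{inner}
\sum_{Q\in\cS,\ Q\subseteq F'}\lambda_Q^p|Q|\sum_{k:\ 2^{kn}|Q|>|F'|}\gamma(2^{-kn})\lesssim\alpha_{F'}^p|F'| .
\end{equation}

In Case II the inner sum is $\lesssim(|Q|/|F'|)^{p-1}$, and \eqref{inner} follows from \eqref{pack}.

In Case I we fix $k$ and sum over $Q$ first. The cubes with $2^{kn}|Q|>|F'|$ have $\alpha_Q\le A2^{kn}\alpha_{F'}$ by \eqref{mono}. By sparseness and \eqref{W}, the cubes $Q\subseteq F'$ of $\cS$ with $\alpha_Q>t\alpha_{F'}$ have measures adding up to at most $\eta^{-1}\min\{1,A/t\}|F'|$. Integrating against $pt^{p-1}dt$, we get
\[
\sum_{\substack{Q\in\cS,\ Q\subseteq F'\\2^{kn}|Q|>|F'|}}\alpha_Q^p|Q|\lesssim\alpha_{F'}^p|F'|\Big(1+\int_1^{2^{kn}}t^{p-2}dt\Big)=\alpha_{F'}^p|F'|\Big(1+\int_{2^{-kn}}^1\frac{ds}{s^p}\Big).
\]
After multiplication by $\gamma(2^{-kn})$, the sum over $k$ converges by $(I_p)$.
\end{proof}

To verify \eqref{pack} we use a variant of the heavy path decomposition of a tree.

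\begin{lem}\label{Lchain}
Let $p>1$ and $R\in\cD$. Let $\mu\ge0$ be a function of cubes such that $\sum_i\mu(Q_i)\le\mu(Q)$ for disjoint $Q_i\subseteq Q$. Then the dyadic cubes $Q\subseteq R$ with $\mu(Q)>0$ can be partitioned into chains $\mathcal H(P)$ of consecutive nested cubes, with largest element $P$, such that
\[
\tfrac34\mu(P)<\mu(Q)\le\mu(P)\quad\text{for }Q\in\mathcal H(P),\qquad\qquad\sum_P\mu(P)^p\lesssim\mu(R)^p .
\]
\end{lem}

\begin{proof}
If $\mu(P)>0$, let $\mathcal H(P)$ be the set of dyadic $Q\subseteq P$ with $\mu(Q)>\frac34\mu(P)$. It contains no two disjoint cubes, and $\mu$ is monotone, so it is a chain of consecutive cubes. The maximal dyadic cubes $P'\subseteq P$ outside $\mathcal H(P)$ satisfy
\[
\sum_{P'}\mu(P')^p\le\big(\tfrac34\mu(P)\big)^{p-1}\sum_{P'}\mu(P')\le\big(\tfrac34\big)^{p-1}\mu(P)^p .
\]
Start with $P=R$, repeat the construction in each $P'$ with $\mu(P')>0$, and sum the geometric series.
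\end{proof}

\begin{lem}\label{Lpoint}
There are admissible numbers $(\lambda_Q)_{Q\in\cS}$ such that, for all $r>0$ and $\kappa,L\ge1$,
\[
\sum_{Q\in\cS}\alpha_Q^r\chi_Q\le c_rL\kappa\,\cM^r+\frac1L\sum_{Q\in\cS}\lambda_Q^r\,e^{h_Q/\kappa}\chi_Q .
\]
\end{lem}

\begin{proof}
In Case I take $\lambda_Q=\alpha_Q$, and use \eqref{h} together with $1\le Le^{-h_Q/\kappa}+L^{-1}e^{h_Q/\kappa}$.

In Case II let $\alpha_Q^*$ be the supremum of $\alpha_R$ over the strict ancestors $R$ of $Q$. It is finite, since otherwise $\cM\equiv\infty$, and $\alpha^*_Q\le\cM$ on $Q$. Call $Q$ \emph{leading} if $\alpha_Q\ge\frac32\alpha_Q^*$. Put $\lambda_Q=0$ if $Q$ is leading and $\lambda_Q=\alpha_Q^2/\alpha_Q^*$ otherwise, so that $\lambda_Q\le\frac32\alpha_Q$.

Along the leading cubes that contain a given point, $\alpha_Q$ grows geometrically. These cubes thus contribute at most $c_r\cM^r$. For the other cubes,
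\[
\alpha_Q^r=\big((\alpha_Q^*)^r\lambda_Q^r\big)^{1/2}\le L\cM^re^{-h_Q/\kappa}+L^{-1}\lambda_Q^re^{h_Q/\kappa}\qquad\text{on }Q,
\]
and \eqref{h} gives the stated inequality.

To check \eqref{pack}, apply Lemma \ref{Lchain} to $\mu(Q)=\alpha_Q|Q|$. If $Q\in\mathcal H(P)$ and $Q\ne P$, then $\alpha_Q\ge\frac34\,2^n\alpha_{\widehat Q}\ge\frac32\alpha_{\widehat Q}$. So $\alpha$ grows geometrically down the chain, and $\alpha_Q^*=\max\{\alpha_P^*,\alpha_{\widehat Q}\}$. It follows that every non-leading $Q\in\mathcal H(P)$ has $\alpha_Q^*=\alpha_P^*$, and hence
\[
\lambda_Q|Q|\le\mu(P)\,\frac{\alpha_Q}{\alpha_P^*},\qquad\frac{\alpha_Q}{\alpha_P^*}<\frac32 .
\]
The ratios $\alpha_Q/\alpha_P^*$ grow geometrically, so the chain contributes at most a constant times $\mu(P)^p$ to \eqref{pack}. Now sum over $P$.
\end{proof}

\begin{lem}\label{Lsum}
Let $u\ge1$, and let $\phi_Q\ge0$ be supported in $Q$. Then
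\[
\int\Big(\sum_{Q\in\cS}\phi_Q\Big)^uw\lesssim_uK^{u-1}\sum_{Q\in\cS}\av{\phi_Q}_{4uK,Q}^u\,a_w(Q).
\]
\end{lem}

\begin{proof}
Take $\kappa=4uK/c_0$. By H\"older's inequality and \eqref{h},
\[
\Big(\sum_Q\phi_Q\Big)^u\le\Big(\sum_Qe^{-h_Q/\kappa}\chi_Q\Big)^{u-1}\sum_Q\phi_Q^ue^{(u-1)h_Q/\kappa}\le\kappa^{u-1}\sum_Q\phi_Q^ue^{uh_Q/\kappa}.
\]
By the Cauchy--Schwarz inequality and \eqref{h}, $\av{\phi_Q^ue^{uh_Q/\kappa}}_{2K,Q}\lesssim\av{\phi_Q}_{4uK,Q}^u$. Apply \eqref{RH} to each term.
\end{proof}

\subsection{Proof of Theorem \ref{T5}}

\begin{prop}\label{Pkey}
We have $X\lesssim K\int\cM^pw$. Consequently, for admissible $(\lambda_Q)$,
\begin{equation}\label{key}
\sum_{Q\in\cS}\lambda_Q^p\,a_w(Q)\lesssim K\int\cM^pw .
\end{equation}
\end{prop}

\begin{proof}
Suppose first that $X<\infty$. Integrate Lemma \ref{Lpoint} with $r=p$ and $\kappa=2K/c_0$. By \eqref{RH} and \eqref{h}, $\int_Qe^{h_Q/\kappa}w\lesssim a_w(Q)$. Lemma \ref{Ltail} then gives
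\[
\sum_{Q\in\cS}\alpha_Q^pw(Q)\le CLK\int\cM^pw+\frac CL\,X,
\]
where $C\ge1$ does not depend on $L$. Take the supremum over $\cS$ and choose $L=2C$.

In general, put $Q_N=[-N,N]^n$ and $\alpha_Q^N=\min\{\alpha_Q,N\av{\chi_{Q_N}}_Q\}$. This is a size function with the same constant $A$, it is superadditive if $\alpha$ is, and it increases to $\alpha$. So it suffices to check that $X$ is finite for $\alpha^N$.

Only cubes meeting $Q_N$ matter. Those with $\ell(Q)\le N$ lie in $3Q_N$, and the sum of their characteristic functions has exponential average on $3Q_N$ bounded in terms of $\eta$. By \eqref{RH} they contribute at most $C_{K,N}\,a_w(3Q_N)$. Of the larger cubes there are boundedly many of each size, and they contribute at most $C_N\sum_{k\ge0}2^{-knp}w(2^kQ_N)$. Both bounds are finite and independent of the family.

Finally, \eqref{key} follows from Lemma \ref{Ltail}.
\end{proof}

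We shall use H\"older's inequality in the form
\begin{equation}\label{holder}
\int G^{p/r}w\le\Big(\int G\,\cM^{p-r}w\Big)^{p/r}\Big(\int\cM^pw\Big)^{1-p/r},\qquad p\le r,\quad G\ge0 .
\end{equation}

\begin{proof}[Proof of Theorem \ref{T5}]
Let $G=\sum_Q\alpha_Q^r\chi_Q$. If $p\le r$, then $G\cM^{p-r}\le\sum_Q\alpha_Q^p\chi_Q$, because $\cM\ge\alpha_Q$ on $Q$. The result follows from \eqref{holder} and Proposition \ref{Pkey}.

If $p>r$, let $u=p/r$ and apply Lemma \ref{Lpoint} with $L=1$ and $\kappa=4uK/c_0$. This gives $G\lesssim K\cM^r+\sum_Q\phi_Q$, where $\phi_Q=\lambda_Q^re^{h_Q/\kappa}\chi_Q$. By \eqref{h}, $\av{\phi_Q}_{4uK,Q}\lesssim\lambda_Q^r$. Lemma \ref{Lsum} and \eqref{key} yield $\int G^uw\lesssim K^u\int\cM^pw$.
\end{proof}

For commutators and rough operators we need a companion estimate.

\begin{prop}\label{Pphi}
Let $s=4\max\{1,p\}K$. Suppose that $(\lambda_Q)_{Q\in\cS}$ is admissible, and that $\phi_Q\ge0$ is supported in $Q$ with $\av{\phi_Q}_{s,Q}\le\lambda_Q$. Then
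\[
\Big\|\sum_{Q\in\cS}\phi_Q\Big\|_{L^p(w)}\lesssim K\|\cM\|_{L^p(w)} .
\]
\end{prop}

\begin{proof}
For $p\ge1$, combine Lemma \ref{Lsum}, with $u=p$, and \eqref{key}. If $p<1$ we are in Case I, so $(\alpha_Q)$ is admissible. By \eqref{RH} and \eqref{key},
\[
\int\sum_Q\phi_Q\,\cM^{p-1}w\le\sum_Q\alpha_Q^{p-1}\int\phi_Qw\lesssim\sum_Q\alpha_Q^pa_w(Q)\lesssim K\int\cM^pw .
\]
Now use \eqref{holder} with $r=1$.
\end{proof}

\section{Proofs of the results for Calder\'on--Zygmund operators and their relatives}\label{S4}

\subsection{Proof of Theorem \ref{T1}(a)}

The estimate follows from Section \ref{known} and Theorem \ref{T5}, with $r=1$ and the superadditive function $\alpha_Q=\av{|f|}_Q$. Its optimality is checked in Section \ref{sharp}.

\subsection{Proof of Theorem \ref{T2}(a)}

Let $\alpha_Q=\inf_QMf$, so that $\cM\alpha\le Mf$. We first check \eqref{W}. On a cube $R$ we have $M(f\chi_{\R^n\setminus3R})\le c_n\alpha_R$. If $t\le2c_n\alpha_R$, then \eqref{W} is trivial. Otherwise the cubes $Q_i$ lie in $\{M(f\chi_{3R})\ge t/2\}$, and so $t\sum_i|Q_i|\lesssim\int_{3R}|f|\lesssim\alpha_R|R|$.

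By Chebyshev's inequality and $(D)$,
\[
\osc(|Tf|^\delta;Q)\lesssim\inf_QM^\#(|Tf|^\delta)\lesssim\alpha_Q^\delta .
\]
Hence \eqref{LN} gives $|Tf|\lesssim(\sum_{Q\in\cS}\alpha_Q^\delta\chi_Q)^{1/\delta}$. Apply Theorem \ref{T5} with $r=\delta$.

\subsection{Proof of Theorem \ref{T4}}

Estimates \eqref{vT} and \eqref{vM} follow from Section \ref{known} and Theorem \ref{T5}, with $\alpha_Q=\av{|\bm f|_q}_Q$ and with $r=1$ and $r=q$ respectively. For \eqref{multi}, the function $\alpha_Q=\prod_i\av{|f_i|}_Q^{1/m}$ is superadditive by H\"older's inequality, and we apply Theorem \ref{T5} in $L^{mp}(w)$ with $r=m$.

For \eqref{FS}, take $\alpha_Q=\inf_c\av{|g-c|}_Q$. This is superadditive, and $\cM\alpha\le M^\#g$. By the three lattice theorem it suffices to treat a dyadic maximal function $M^\cD g$, which is small at infinity. For $Q\in\cD$ let $c_Q=\sup_{R\in\cD,\,R\supseteq Q}\av{|g|}_R$. For every constant $c$,
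\[
\big|M^\cD g-\max\{|c|,c_Q\}\big|\le M^\cD\big((g-c)\chi_Q\big)\qquad\text{on }Q.
\]
The weak type $(1,1)$ gives $\osc(M^\cD g;Q)\lesssim\alpha_Q$. Now use \eqref{LN} and Theorem \ref{T5}.

We turn to \eqref{comm}, assuming that $\|b\|_{\BMO}=1$. The function $\alpha_Q=\av{M(f\chi_Q)}_Q$ is superadditive, and $\cM\alpha\le M(Mf)$. It is comparable to the $L\log L$ average of $f$ on $Q$, so the John--Nirenberg inequality gives $\av{|b-b_Q||f|}_Q\lesssim\alpha_Q$. Theorem \ref{T5} therefore handles the first part of the sparse bound for $[b,T]$.

For the second part we may assume that $\av{|f|}_Q>0$. Put
\[
\rho_Q=\alpha_Q/\av{|f|}_Q,\qquad\lambda_Q=\av{|f|}_Q\,e^{-\rho_Q}\le\alpha_Q.
\]
Let $s$ be as in Proposition \ref{Pphi}. By the John--Nirenberg inequality we can take $\kappa=c_ns$ so that $\av{e^{|b-b_Q|/\kappa}}_{s,Q}\le2$. Since $y\le\rho+e^{y-\rho}$ for all real $y$ and $\rho$,
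\[
\av{|f|}_Q|b-b_Q|\le\kappa\alpha_Q+\kappa\lambda_Qe^{|b-b_Q|/\kappa}.
\]
Theorem \ref{T5} and Proposition \ref{Pphi} now give the constant $\kappa K\simeq K^2$, provided that \eqref{pack} holds in Case II.

To check it, apply Lemma \ref{Lchain} to $\mu(Q)=\int_Q|f|$. The chains are finite because $f$ is bounded. Let $Q_0\subset Q_1\subset\cdots$ be the cubes of a chain $\mathcal H(P)$, starting with the smallest. Then
\[
\int_{Q_d}M(f\chi_{Q_d})\ge\sum_{i=1}^d\frac{\mu(Q_0)}{|Q_i|}|Q_i\setminus Q_{i-1}|\ge\frac{3d}8\,\mu(Q_d).
\]
So $\rho_{Q_d}\ge3d/8$, and $\sum_d(\lambda_{Q_d}|Q_d|)^p\lesssim\mu(P)^p$. The sum over $P$ is $\lesssim\mu(R)^p\le(\alpha_R|R|)^p$, as required.

\section{Sparse domination for rough singular integrals}\label{S5}

Assume that $\|\Omega\|_{L^\infty}=1$. Fix an integer $N=N(n)$ such that $9^n2^{-Nn}\le2^{-n-3}$. Divide a cube $R$ into $2^{Nn}$ congruent cubes, and let $B(R)$ be one on which the integral of $|f|$ is largest. Define
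\[
\beta_R=\frac1{|R|}\int_{R\setminus B(R)}|f| .
\]
We run Lerner's algorithm \cite{L19}, but at each step the mass on this heaviest cube is estimated by the size of the kernel alone. As a result the unbounded terms involve $\beta$ and not the full average of $f$.

\begin{lem}\label{Lrough}
Let $s\ge1$, and let $Q_0\in\cD$ contain the support of $f$. There are a $\frac12$-sparse family $\cS\subseteq\cD$ and functions $\phi_Q\ge0$ supported in $Q$ such that $\av{\phi_Q}_{s,Q}\le c_ns\beta_{3Q}$ and
\[
|T_\Omega f|\le c_n\sum_{Q\in\cS}\av{|f|}_{3Q}\chi_Q+\sum_{Q\in\cS}\phi_Q\qquad\text{a.e.\ on }Q_0 .
\]
\end{lem}

\begin{proof}
Fix $Q\in\cD$. Put $B=B(3Q)$, $g=f\chi_{3Q\setminus B}$ and $\beta=\beta_{3Q}=\av{|g|}_{3Q}$. By \eqref{weak} and the choice of $N$, there is $L=L(n)$ such that the set
\[
E=Q\cap\big(3B\cup\{|T_\Omega g|>L\beta\}\cup\{N_sg>Ls\beta\}\big)
\]
has measure at most $2^{-n-2}|Q|$. Let $P_j$ be the maximal dyadic subcubes of $Q$ with $|P_j\cap E|>2^{-n-1}|P_j|$. They cover $E$ up to a null set, they satisfy $\sum_j|P_j|\le|Q|/2$, and each of them contains a point $z_j\notin E$.

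Almost every $x\in Q\setminus\bigcup_jP_j$ is outside $3B$ and satisfies $|T_\Omega g(x)|\le L\beta$. For such $x$,
\[
|T_\Omega(f\chi_{3Q})(x)|\le\ell(B)^{-n}\int_B|f|+L\beta\le c_n\av{|f|}_{3Q}.
\]
On $P_j$ we write
\[
T_\Omega(f\chi_{3Q})=T_\Omega(f\chi_{3P_j})+T_\Omega(f\chi_{B\setminus3P_j})+T_\Omega(g\chi_{\R^n\setminus3P_j}).
\]
Let $x\in P_j$ and $y\in B\setminus3P_j$. Since $z_j\notin3B$, in the maximum norm we have
\[
\ell(B)\le|z_j-y|_\infty\le\ell(P_j)+|x-y|_\infty\le2|x-y|_\infty.
\]
So the second term is bounded by $c_n\av{|f|}_{3Q}$. The $L^s$ average of the third term over $P_j$ is at most $N_sg(z_j)\le Ls\beta$.

Thus $\phi_Q=\sum_j|T_\Omega(g\chi_{\R^n\setminus3P_j})|\chi_{P_j}$ satisfies $\av{\phi_Q}_{s,Q}\le Ls\beta$, and
\[
|T_\Omega(f\chi_{3Q})|\chi_Q\le c_n\av{|f|}_{3Q}\chi_Q+\phi_Q+\sum_j|T_\Omega(f\chi_{3P_j})|\chi_{P_j}.
\]
Iterate, starting from $Q_0$. After $k$ steps the last sum is supported on a set of measure at most $2^{-k}|Q_0|$, and the lemma follows.
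\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
Let $\alpha_R=\av{|f|}_R$. We claim that $(\beta_R)$ is admissible in every lattice. Clearly $\beta_R\le\alpha_R$. Let $p>1$, write $\mu(R)=\int_R|f|$, and let $R_i$ be the $2^{Nn}$ subcubes of $R$. Since $1-t\lesssim1-t^{p-1}$ on $[0,1]$,
\begin{align*}
(\beta_R|R|)^p&\le\mu(R)^{p-1}\big(\mu(R)-\mu(B(R))\big)\\
&\lesssim\mu(R)^p-\mu(R)\,\mu(B(R))^{p-1}\le\mu(R)^p-\sum_i\mu(R_i)^p .
\end{align*}
When we sum over the dyadic subcubes of a cube $R'$, the right side telescopes in each of the $N$ residue classes of generations. The sum is at most $N\mu(R')^p$, which proves \eqref{pack}.

Now apply Lemma \ref{Lrough} with $s=4\max\{1,p\}\{w\}_\psi$, and split $\{3Q:Q\in\cS\}$ into $3^n$ sparse families. The function $\phi_Q$ is supported in $3Q$, and $\av{\phi_Q}_{s,3Q}\le c_ns\beta_{3Q}$. Theorem \ref{T5} and Proposition \ref{Pphi} give
\[
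\|\chi_{Q_0}T_\Omega f\|_{L^p(w)}\lesssim(1+s)\{w\}_\psi\|Mf\|_{L^p(w)} .
\]
Finally, let $Q_0$ increase to $\R^n$.
\end{proof}

\section{Proofs of the negative results}\label{S6}

Up to a constant factor, the first Riesz transform is
\[
\cR f(x)=\mathrm{p.v.}\int\frac{y_1-x_1}{|y-x|^{n+1}}f(y)\,dy .
\]
Integration in polar coordinates gives, for $0<\tau\le\frac12$,
\begin{equation}\label{log}
\cR\chi_{z+[0,\ell]^n}\gtrsim\log(1/\tau)\qquad\text{a.e.\ on }z+[-\tau\ell,0]^n .
\end{equation}
Also, $\max\{|x+y|,|x-y|\}\ge|x|$. Averaging over signs, we see that for finitely many functions $g_z$ and weights $u_z$ there is a choice of signs with
\begin{equation}\label{signs}
\int\Big|\cR\Big(\sum_z\pm g_z\Big)\Big|^p\sum_zu_z\ge\frac12\sum_z\int|\cR g_z|^pu_z .
\end{equation}

\subsection{Lemmata}

Put $\sigma=\frac12\min\{1,p\}$ and $v(x)=(1+|x|)^{-n(1-\sigma)}$. Then $v\in A_1$ and $\int(1+|x|)^{-2n\sigma}v<\infty$. Moreover $v(Q)\gtrsim\min\{|Q|,|Q|^\sigma\}$ when $Q$ meets $[-2,2]^n$.

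Note that $\{w\}_\psi$ is invariant under translations, dilations and multiplication by positive constants. Since \eqref{K} is linear in $w$, we also have $\{\sum_kw_k\}_\psi\le\sup_k\{w_k\}_\psi$.

\begin{lem}\label{Lweight}
Let $U\supseteq\R^n\setminus[-2,2]^n$ be such that $|3Q\cap U|\gtrsim|Q|$ for every cube $Q$ meeting $U$, and let $V=v\chi_U$. Let $u=\sum_Jh_J\chi_J$, where the $J$ are finitely many disjoint cubes in $[-2,2]^n$ and $0\le h_J\lesssim1$. Suppose that
\begin{equation}\label{spike}
h_J|Q|\lesssim a_V(Q)\qquad\text{whenever $Q$ meets $J$ and }\ell(J)<\ell(Q)\le1 .
\end{equation}
Then $\{V+u\}_\psi\lesssim1$.
\end{lem}

\begin{proof}
Let $w=V+u$ and $E\subseteq Q$. If $Q$ meets $U$, the $A_1$ property of $v$ gives, for some $\delta=\delta(n,p)>0$,
\[
V(E)\lesssim(|E|/|Q|)^\delta v(Q),\qquad v(Q)\lesssim V(3Q)\lesssim a_w(Q).
\]
It remains to estimate $u(E)$. If $Q$ meets $J$ and $\ell(Q)\le\ell(J)$, then $h_J|Q|\le u(3Q)$. With \eqref{spike}, this shows that $u(E)\lesssim(|E|/|Q|)a_w(Q)$ when $\ell(Q)\le1$. If $\ell(Q)>1$ and $Q$ meets $[-2,2]^n$, then $u(E)\lesssim\min\{|E|,1\}\le|E|^\sigma$, while $a_V(Q)\gtrsim|Q|^\sigma$.
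\end{proof}

If $U=\R^n\setminus[-2,2]^n$, then $a_V(Q)\gtrsim\psi(|Q|)=|Q|\gamma(|Q|)$ for the cubes $Q$ in \eqref{spike}. Hence, for every finite family $\mathcal J$ of disjoint cubes in $[-2,2]^n$ of measure at most $1$, the weight
\begin{equation}\label{wJ}
w_{\mathcal J}=v\chi_{\R^n\setminus[-2,2]^n}+\sum_{J\in\mathcal J}\gamma(|J|)\chi_J
\end{equation}
satisfies $\{w_{\mathcal J}\}_\psi\lesssim1$. Observe that $w_{\mathcal J}(J)=\psi(|J|)$ for $J\in\mathcal J$.

\begin{lem}\label{Lglue}
For $k\ge1$, let $0\le w_k\le C_kv$ and $0\le G_k\le C_k(1+|x|)^{-2n\sigma}$, with $\int G_kw_k>0$. Then there are points $x_k$ such that $w=\sum_kw_k(\cdot-x_k)$ satisfies
\[
\int G_k(\cdot-x_k)\,w\le2\int G_kw_k\qquad\text{for all }k .
\]
\end{lem}

\begin{proof}
If $1/q'=3\sigma/2$, then $w_k\in L^q$ and $G_k\in L^{q'}$. Hence $\int G_i(\cdot-x_i)w_k(\cdot-x_k)\to0$ as $|x_i-x_k|\to\infty$. Choose $x_k$ inductively so that, for each $i<k$, this integral and the one with $i$ and $k$ interchanged are at most $2^{-k}\min_{j\le k}\int G_jw_j$.
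\end{proof}

In our applications $G_1$ is bounded below on compact sets, so $w$ is locally integrable.

\subsection{Proof of Theorem \ref{T1}(b)}

By Lemma \ref{Lglue} with $G_k=(Mf_k)^p$, it suffices to find pairs $(w,f)$, with $w/v$ bounded and $\{w\}_\psi\lesssim1$, for which the ratio
\begin{equation}\label{ratio}
\int|\cR f|^pw\Big/\int(Mf)^pw
\end{equation}
is arbitrarily large. There are three cases.

\subsubsection*{The case $p>1$}

Given $\tau\in(0,\frac12)$, the failure of $(J_p)$ provides $\varepsilon\in(0,1)$ such that $\psi(\tau^n\varepsilon^n)\ge\varepsilon^{np}$. Let $f=\chi_{[0,\varepsilon]^n}$, $J=[-\tau\varepsilon,0]^n$ and $w=w_{\{J\}}$. Then
\[
\int(Mf)^pw\lesssim\varepsilon^{np}+w(J)\le2w(J).
\]
By \eqref{log}, the ratio \eqref{ratio} is $\gtrsim\log^p(1/\tau)$.

\subsubsection*{The case $p\le1$ and $\int_0^1\psi(t)t^{-2}dt=\infty$}

Given $\tau\in(0,\frac14)$, let $h=\tau^{n\sigma-2n}$. Choose $\varepsilon$, the reciprocal of an integer, so small that $\sum_{1\le2^k\le1/\varepsilon}\gamma(2^{-kn})\ge h$. For $z\in\varepsilon\mathbb Z^n\cap(0,1]^n$ put
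\[
I_z=z+[0,\tau\varepsilon]^n,\qquad J_z=z+[-\tau^2\varepsilon,0]^n .
\]
Let $G=\bigcup_zJ_z$, $u=h\chi_G$ and $w=v+u$. Then $|G|=\tau^{2n}$ and $u(G)=\tau^{n\sigma}$.

We check that $\{w\}_\psi\lesssim1$. Since $v\in A_1$, only $u(E)$ needs to be estimated, for $E\subseteq Q$ with $Q$ meeting $G$. If $\ell(Q)\le\varepsilon$, then \eqref{tail} gives $a_v(Q)\gtrsim h|Q|$, so $u(E)\lesssim(|E|/|Q|)a_v(Q)$. If $\ell(Q)>\varepsilon$, then $|G\cap Q|\lesssim\tau^{2n}\min\{|Q|,1\}$, and therefore
\[
u(E)\le h|E|^{\sigma/2}|G\cap Q|^{1-\sigma/2}\lesssim|E|^{\sigma/2}\min\{|Q|,1\}^{1-\sigma/2}\lesssim\Big(\frac{|E|}{|Q|}\Big)^{\sigma/2}v(Q).
\]

Let $f=\sum_z\pm\chi_{I_z}$, so that $|f|\le1$ and $\|f\|_{L^1}=\tau^n$. Since $(Mf)^p\le(Mf)^\sigma$, Kolmogorov's inequality gives $\int_{[-2,2]^n}(Mf)^p\lesssim\tau^{n\sigma}$. Outside this cube, $Mf\lesssim\tau^n|x|^{-n}$. Thus $\int(Mf)^pw\lesssim\tau^{n\sigma}$. By \eqref{log} and \eqref{signs}, for suitable signs we have $\int|\cR f|^pu\gtrsim\tau^{n\sigma}\log^p(1/\tau)$. Again \eqref{ratio} is $\gtrsim\log^p(1/\tau)$.

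\subsubsection*{The case $p=1$ and $\int_0^1\psi(t)t^{-2}dt<\infty$}

Put $\Gamma(s)=\int_0^s\gamma(t)\,dt/t$. The failure of $(J_1)$ means that $\int_0^1\Gamma(s)\,ds/s=\infty$. Fix a large integer $N$ and let $h_i=\Gamma(N^{-n(2i+1)})$, so that $\sum_ih_i=\infty$. Choose first $L$ with $\sum_{i<L}h_i\ge N^n$, and then $\varepsilon<\frac1{10}$ with $\Gamma(\varepsilon^n)\le h_L/2$. The implicit constants below do not depend on $N$, $L$ or $\varepsilon$.

The cubes of generation $0$ are $I_z=z+[0,\varepsilon]^n$, where $z\in6\varepsilon\mathbb Z^n\cap[0,1]^n$. A cube $I$ of generation $i<L$ is cut into $N^n$ congruent \emph{cells}. At the centre of each cell we place a cube of side $\ell(I)/N^2$, and these cubes form generation $i+1$. Let $g$ equal $N^{nL}$ on the cubes of generation $L$ and $0$ elsewhere. The average of $g$ over a cube of generation $i<L$, and over each of its cells, is $N^{ni}$.

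To a cube $I=c+[0,\ell]^n$ of generation $i<L$ we attach $J_I=c+[-\ell/N,0]^n$, with height $h_{J_I}=h_i$. These cubes are disjoint. Define
\[
U=\R^n\setminus\bigcup_z3I_z,\qquad V=v\chi_U,\qquad u=\sum_Ih_{J_I}\chi_{J_I},\qquad w=V+u .
\]

\emph{The weight.} The removed cubes $3I_z$ belong to a grid of mesh $3\varepsilon$, and no two of them touch. So $U$ is as in Lemma \ref{Lweight}. Moreover, $V(10Q')\gtrsim|Q'|$ for every cube $Q'$ that meets $[-2,2]^n$ and has $\varepsilon\le\ell(Q')\le2$. This gives \eqref{spike} when $\ell(Q)\ge\varepsilon$. If $\ell(J_I)<\ell(Q)<\varepsilon$ and $I$ has generation $i$, then $|Q|/\varepsilon^n>N^{-n(2i+1)}$, and \eqref{tail} gives
\[
\frac{a_V(Q)}{|Q|}\gtrsim\sum_{\varepsilon\le2^k\ell(Q)\le2}\gamma(2^{-kn})\gtrsim\Gamma(|Q|/\varepsilon^n)-\Gamma(|Q|)\ge\frac{h_i}2 .
\]
Hence $\{w\}_\psi\lesssim1$.

\emph{The maximal function.} Let $I$ have generation $i<L$. A cube $Q$ that meets both $J_I$ and the support of $g$ has side $\gtrsim\ell(I)/N$. So the cells of generation $i$ that meet $Q$ lie in a fixed multiple of $Q$, and therefore $Mg\lesssim N^{ni}$ on $J_I$. The same argument with the cubes $I_z$ shows that $Mg\lesssim1$ on $U$. Also $Mg\lesssim|x|^{-n}$ outside $[-2,2]^n$. Consequently
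\[
\int Mg\;w\lesssim1+\Sigma\lesssim\Sigma,\qquad\text{where}\quad\Sigma=\sum_{i<L}\ \sum_{I\text{ of generation }i}N^{ni}u(J_I)\simeq N^{-n}\sum_{i<L}h_i .
\]

\emph{The Riesz transform.} Let $x\in J_I$, where $I\subseteq I_z$ has generation $i$. The kernel is positive for $y\in I$. Summing over the cells of $I$, we get
\[
\cR(g\chi_I)(x)\gtrsim N^{ni}\sum_{m\in\{1,\dots,N\}^n}\frac{m_1}{|m|^{n+1}}\gtrsim N^{ni}\log N .
\]
Let $I'\supset I$ have generation $i'<i$. For large $N$, the point $x$ lies in the central half of a cell of $I'$. The other cells of $I'$ contribute, in absolute value, at most a constant times
\[
N^{ni'}\sum_{0<|m|_\infty\le N}|m|^{-n}\lesssim N^{ni'}\log N .
\]
The sum of these terms over $i'<i$ is $\lesssim N^{n(i-1)}\log N$. Thus, for large $N$, we have $\cR(g\chi_{I_z})\gtrsim N^{ni}\log N$ on $J_I$.

By \eqref{signs}, some $f=\sum_z\pm g\chi_{I_z}$ satisfies $\int|\cR f|u\gtrsim\Sigma\log N$. Since $|f|=g$, the ratio \eqref{ratio} is $\gtrsim\log N$. This completes the proof of part (b).

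\subsection{Proof of Theorem \ref{T1}(c)}

Let $\theta=1$ if $p<1$ and $\theta=2$ if $p=1$. By monotonicity and $(J_p)$,
\[
\gamma(t)\log^\theta(1/t)\lesssim\int_t^{\sqrt t}\gamma(s)\log^{\theta-1}(1/s)\,\frac{ds}s\longrightarrow0\qquad\text{as }t\to0 .
\]
Choose $t_j\to0$ with $\sum_jj\gamma(t_j)\log^\theta(e/t_j)<\infty$, and put
\[
\widetilde\psi(t)=c\,t\sum_jj\gamma(t_j)\min\{1,t/t_j\},
\]
where $c$ is such that $\widetilde\psi(1)=1$. This is a profile that satisfies $(J_p)$, and $\widetilde\psi(t_j)\ge cj\psi(t_j)$.

Given $k\ge1$, take $j$ so large that $kt_j\le1$ and $\psi(kt_j)\le\widetilde\psi(t_j)$. Let $J_k\subseteq Q_k$ be the cubes centred at the origin with measures $t_j$ and $kt_j$. Let $w_k$ be the weight \eqref{wJ} built from $\widetilde\psi$ and the single cube $J_k$. Then $\{w_k\}_{\widetilde\psi}\lesssim_{\widetilde\psi}1$, and
\[
\int\psi(M\chi_{Q_k})w_k\lesssim\psi(|Q_k|)+w_k(J_k)\le2w_k(J_k).
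\]
Apply Lemma \ref{Lglue} with $G_1=(M\chi_{Q_1})^p$ and $G_k=\psi(M\chi_{Q_k})$ for $k\ge2$. The resulting weight $w$ has $\|M\chi_Q\|_{L^p(w)}<\infty$ for all cubes. It belongs to $C_{\widetilde\psi}$, so it satisfies \eqref{CF} by part (a). It is not in $C_\psi$, because $a_w(Q_k+x_k)\lesssim w(J_k+x_k)$ while $|J_k|/|Q_k|=1/k$.

\subsection{Proof of Theorem \ref{T2}(b)}

For $p\le1$ this follows from Theorem \ref{T1}(b), since the Riesz transforms satisfy $(D)$ \cite{AP}. Let $p>1$, put $Q_0=[0,1]^n$, and define
\[
F(x)=\sum_{k\ge0}2^{-kn}\log^+\frac{2^{k-2}}{|x-2^ke_1|},\qquad Tf=F\int_{Q_0}f .
\]
The summands have disjoint supports, and $F\in L^2$.

We claim that $M_\delta^\#F(x)\lesssim(1+|x|)^{-n}$ for $0<\delta<1$. Let $x\in Q$, and let $c>0$ be a small dimensional constant. If $\ell(Q)\ge c(1+|x|)$, then
\[
\av{F^\delta}_Q\lesssim|Q|^{-1}\sum_{2^k\lesssim\ell(Q)}2^{kn(1-\delta)}\lesssim|Q|^{-\delta}.
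\]
Otherwise only the summands with $2^k\simeq1+|x|$ can be nonzero on $Q$, and we use that $(\log^+(1/|\cdot|))^\delta\in\BMO$. This proves the claim. Since $Mf(x)\gtrsim(1+|x|)^{-n}\int_{Q_0}|f|$, the operator $T$ satisfies $(D)$.

Fix a small $\tau>0$ and a large integer $L$, and let $\varepsilon=2^{-L}$. For $0\le k\le L$, put $J_k=2^ke_1+[0,\tau2^k]^n$ and $t_k=|\varepsilon J_k|$, where $\varepsilon J_k=\{\varepsilon x:x\in J_k\}$. Let $w(x)=\varepsilon^nw_{\mathcal J}(\varepsilon x)$ with $\mathcal J=\{\varepsilon J_k\}$. Then $\{w\}_\psi\lesssim1$, and
\[
\int(M\chi_{Q_0})^pw\lesssim\varepsilon^{np}+\Sigma,\qquad\int F^pw\gtrsim\Sigma\log^p(1/\tau),
\]
where
\[
\Sigma=\sum_{k=0}^L2^{-knp}\psi(t_k)=(\varepsilon\tau)^{np}\sum_{k=0}^L\frac{\psi(t_k)}{t_k^p}.
\]
Since $t_k=(\tau2^{k-L})^n$ and $(I_p)$ fails, $\Sigma\ge\varepsilon^{np}$ when $L$ is large.

After normalizing, we obtain weights $w_j$ with $\{w_j\}_\psi\lesssim1$, $\int(M\chi_{Q_0})^pw_j=2^{-j}$ and $\int F^pw_j\ge1$. Their sum is in $C_\psi$, and it violates \eqref{CF} for $f=\chi_{Q_0}$.

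\subsection{Optimality of the linear bound}\label{sharp}

Let $w(x)=|x|^{-n(1-\varepsilon)}$ with $0<\varepsilon<\sigma$. Then $w(E)\lesssim|E|^\varepsilon/\varepsilon$ for every $E$. If $3Q$ contains the origin, then $a_w(Q)\gtrsim|Q|^\varepsilon/\varepsilon$. On all other cubes $w$ is comparable to a constant. Hence $\{w\}_\psi\lesssim1/\varepsilon$.

For $f=\chi_{[0,1]^n}$ we have $\int(Mf)^pw\lesssim1/\varepsilon$, while \eqref{log} gives $\int|\cR f|^pw\gtrsim\varepsilon^{-p-1}$. So the constant in Theorem \ref{T1}(a) must grow at least linearly with $\{w\}_\psi$.

\end{document}
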